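\documentclass[prd,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\reg}{{\rm reg}}

\begin{document}
\title{The endpoint of highly efficient RG flow: determining the ultraviolet data at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reformulation of holography as a highly efficient RG flow rests on two claims that have been tested only up to second order in derivatives: that good behaviour at the infrared endpoint selects the transport coefficients of a regular horizon, and that it fixes the gravitational counterterms. We decide both to all orders in the non-linear derivative expansion, on arbitrary weakly curved backgrounds in $d\geq3$. For Einstein's gravity with positive viscosity, the future horizon is regular if and only if no running transport coefficient has a logarithm at the endpoint. For flows with lifted Weyl symmetry this is also equivalent to the bound $O((\Lambda-\Lambda_{\rm IR})^{n-1})$ on the Brown--York coefficients of order $n$. The bound is sharp: relaxing it by logarithms allows any value of $\eta/s$, although the endpoint is still the incompressible Navier--Stokes fluid. The counterterms are not fixed by the endpoint. The criterion of no logarithms remains equivalent to regularity in the presence of arbitrary perturbative, parity-even higher derivative corrections.
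\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

If the radial direction of a holographic spacetime is an energy scale, the equations of gravity should amount to a first order RG flow, and this flow should recognise by itself which ultraviolet (UV) data are admissible. The traditional correspondence selects these data by regularity of the horizon, a condition on the bulk metric. The \emph{highly efficient RG flow} of Behr, Kuperstein and Mukhopadhyay \cite{BKM,BM} aims to replace it by a condition on field-theoretic quantities. The flow is state-independent, preserves the Ward identity in a running metric, and ends at a finite scale $\Lambda_{\rm IR}$. Its endpoint is required to become the incompressible Navier--Stokes fluid when the scale and the time are rescaled.

Behr and Mukhopadhyay \cite{BM} point out two caveats to their explicit construction. They have no proof that the endpoint reproduces the transport coefficients of a regular horizon, and none that it fixes the counterterms. The evidence for both is the second order calculation of Kuperstein and Mukhopadhyay \cite{KM}. The review \cite{Rev} records the general statement as a conjecture (Theorem 2.2 there), and we know of no later proof.

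Here we decide both questions in the hydrodynamic expansion.
\begin{enumerate}
\item \textbf{The endpoint determines the UV data.} We give two precise endpoint criteria and prove that each is equivalent to regularity at all orders (Theorem \ref{main}). One is a power-law bound of the type proposed in \cite{BM,KM}, with explicit exponents at every order. The other is the absence of logarithms, which can be tested in the Landau frame with any counterterms.
\item \textbf{The Navier--Stokes limit alone is insufficient.} There are flows with this limit, a singular horizon and any positive $\eta/s\neq1/4\pi$ (Theorem \ref{sharp}). Some sharpening of the original criterion is therefore unavoidable.
\item \textbf{The counterterms are not determined.} This part of the conjecture is false (Theorem \ref{ct}).
\item \textbf{Higher derivative gravity.} The question is raised in \cite{BM} whether some theories of gravity admit no endpoint criterion for regularity. This cannot happen for perturbative corrections to Einstein's equations (Theorem \ref{hd}).
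\end{enumerate}
The mechanism is simple. A wrong integration constant at order $n$ produces a logarithm at order $n+1$, whose coefficient is a co-rotational time derivative of the error. A holonomy argument shows that this derivative never vanishes identically.

Several ingredients come from earlier work. We construct regular metrics by the method of fluid/gravity duality \cite{BHMR,BLMMS}, in the form developed for finite cut-offs \cite{KM0,BCLR,PT} and for the Rindler fluid \cite{CMST}. What we add to it is control of the limit $\Lambda\to\Lambda_{\rm IR}$ at every order. The Navier--Stokes scaling is that of \cite{BKLS}. For linear response, first order radial flows and their horizon conditions are studied in \cite{IL,BD,dBHP}. The logarithmic behaviour of outgoing modes also underlies the contour prescription of \cite{GCL}.

The paper is arranged as follows. Section \ref{setup} defines the flow and states the main theorem. Section \ref{regular} constructs the regular flow, and Section \ref{unique} shows that the endpoint singles it out. Section \ref{notfixed} treats the Navier--Stokes limit and the counterterms. Section \ref{higher} deals with higher derivative corrections, and Section \ref{outlook} lists what remains open.

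\section{The flow equations and the endpoint criteria}\label{setup}

\subsection{Preliminary considerations and notations}

We write $q=d-1\geq2$ and set the AdS radius and $8\pi G_N$ to one. With $y=\ln\Lambda$, the Fefferman--Graham metric is ${\rm d}y^2+\gamma_{\mu\nu}{\rm d}x^\mu{\rm d}x^\nu$. A \emph{screen} is a timelike hypersurface such as $y={\rm const}$, with induced metric $\gamma$ and extrinsic curvature $K$. Its Brown--York tensor is $T=(\Tr K)\,\delta-K$. The running metric and operator of \cite{BM} are $\gamma/\Lambda^2$ and
\begin{equation}\label{tdef}
t(\Lambda)=2\Lambda^d\,(T+T^{\rm ct}),\qquad
{T^{\rm ct}}^\mu{}_\nu=-C_0\,\delta^\mu_\nu-C_2\left(R^\mu{}_\nu-\tfrac12R\,\delta^\mu_\nu\right)+\cdots ,
\end{equation}
where every counterterm is an identically conserved local tensor of $\gamma$.

All statements concern the derivative expansion. Each $\partial_\mu$ carries a factor $\varepsilon$, and fields are formal power series in $\varepsilon$ with smooth coefficients on a coordinate patch. At order $\varepsilon^0$ the data are pointwise those of a black brane.

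Let $u$ be the unit timelike eigenvector of $K$, and $\Delta_{\mu\nu}=\gamma_{\mu\nu}+u_\mu u_\nu$. We decompose
\begin{equation}\label{decomp}
K^\mu{}_\nu=-w\,u^\mu u_\nu+\chi\,\delta^\mu_\nu+\Sigma^\mu{}_\nu,\qquad
T^\mu{}_\nu=w\,u^\mu u_\nu+(w+q\chi)\,\delta^\mu_\nu-\Sigma^\mu{}_\nu ,
\end{equation}
with $\Sigma$ transverse and traceless. Thus $w$ is the enthalpy density and $-q\chi$ the energy density. Let $D=u\cdot\nabla$, let $\theta$, $a$, $\sigma$ be the expansion, acceleration and shear of $u$, and let $\langle\cdot\rangle$ be the transverse symmetric traceless projection. The constraints of Einstein's equations read
\begin{gather}
d\chi^2+2w\chi=d+\frac{R+\Tr\Sigma^2}{q},\label{ham}\\
w\theta=qD\chi+\Tr(\Sigma\sigma),\qquad
w\,a_\mu=\Delta_\mu^\nu\left[\nabla_\alpha\Sigma^\alpha{}_\nu-\nabla_\nu(w+q\chi)\right].\label{fluid}
\end{gather}
On a black brane, with $\rho=\ln(\Lambda/\Lambda_{\rm IR})$,
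\begin{equation}\label{eq}
w=\frac{d}{\sinh d\rho},\qquad \chi=\chi_0\equiv\tanh\frac{d\rho}{2},\qquad
c\equiv\frac{\chi_0}{w}=\frac2d\sinh^2\frac{d\rho}{2}.
\end{equation}
Away from equilibrium we define $\rho(x)$, $\chi_0$ and $c$ from $w$ by the same formulae. The endpoint is $\rho=0$. Equation (\ref{ham}) gives $\chi=\chi_0+O(\partial^2)$, and (\ref{fluid}) are the fluid equations. We parametrise states by the enthalpy because the equilibrium energy density degenerates at the endpoint, as it does for the Rindler fluid \cite{CMST}.

It is useful to remove the equilibrium warp factors. Set
\begin{equation}\label{hat}
B=\cosh^{2/d}\frac{d\rho}{2},\quad A=\frac{1}{wB^q},\quad
\hat u^\mu=Au^\mu,\quad \hat\gamma_{\mu\nu}=-\frac{u_\mu u_\nu}{A^2}+\frac{\Delta_{\mu\nu}}{B^2},\quad
\tau^\mu{}_\nu=\frac{\Sigma^\mu{}_\nu}{w}.
\end{equation}
Then $\partial_\rho\ln B=\chi_0$, $\partial_\rho\ln A=w+\chi_0$, and $A\simeq\rho$ near the endpoint. We have
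\[
\theta=\hat\theta/A+qD\ln B,\qquad a_\mu=\hat a_\mu+\Delta_\mu^\nu\nabla_\nu\ln A,\qquad \sigma^\mu{}_\nu=\hat\sigma^\mu{}_\nu/A .
\]
Hence (\ref{fluid}) becomes $\hat\theta=O(\partial^2)$ and $\hat a=O(\partial^2)$. In comoving coordinates,
\begin{equation}\label{comoving}
\hat u=\partial_t,\qquad \hat\gamma=-({\rm d}t+b_i{\rm d}x^i)^2+h_{ij}{\rm d}x^i{\rm d}x^j,\qquad
\hat\theta=\partial_t\ln\sqrt{\det h},\qquad \hat a_i=-\partial_tb_i .
\end{equation}
An \emph{Euler solution} therefore has time-independent $b$ and $\det h$, while $\rho$ and $h$ are otherwise arbitrary. For any constitutive relation, each Euler solution extends to a formal solution of (\ref{fluid}): the corrections to $b$ and $\det h$ follow by integrating in $t$.

\subsection{The independent transport coefficients}

A \emph{local tensor of order $n$} is a parity-even covariant polynomial in $\gamma$, its inverse, $u$, and the derivatives of $u$, $\ln w$ and $\gamma$, with $n$ derivatives in all. We consider series of local tensors whose coefficients are smooth functions of $\rho>0$.

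Let $\mathcal A$ be the ring of such functions that are analytic at $\rho=0$. Put $\mathcal L=\mathcal A[\ln\rho]$ and $\mathcal M=\mathcal A[1/\rho]$, the latter being the functions meromorphic at the endpoint. All three rings are preserved by
\begin{equation}\label{wdw}
w\,\partial_w=-\frac{1}{(1+dc)\,w}\,\partial_\rho .
\end{equation}
A series is \emph{of class} $\mathcal A$ or $\mathcal L$ if its coefficients at order $n$ are $w^{-n}$ times elements of that ring. The operator $w^{-1}\nabla$ preserves both classes. Dividing (\ref{ham}) by $w^2$ and using $d/w^2=dc^2+2c$, we see that $\chi/w$ belongs to either class whenever $\Sigma/w$ does.

At a point, local tensors are polynomials in independent variables, namely the Taylor coefficients in Riemann normal coordinates. These form a finite-dimensional representation of $O(q)$ at each order. The symmetrised derivatives of $\theta$ and $a$ have linearly independent linear parts, because in comoving coordinates $\theta$ and $a$ can be prescribed freely. By complete reducibility we can thus choose free generators consisting of
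\begin{itemize}
\item $\theta$, $a$ and their symmetrised derivatives,
\item the symmetrised derivatives of $\ln w$, and
\item an $O(q)$-invariant complement built from $\gamma$ and $u$.
\end{itemize}
A series is in \emph{normal form} if it contains no generator of the first kind. The \emph{hatted normal form} is defined in the same way from $(\hat\gamma,\hat u,\rho)$. A constitutive relation is a series in normal form,
\begin{equation}\label{const}
\Sigma=\sum_{n\geq1}\sum_m\lambda^{(n,m)}(\rho)\,\mathcal T^{(n,m)},\qquad \lambda^{(1)}\mathcal T^{(1)}=2\eta\,\sigma ,
\end{equation}
where the $\mathcal T^{(n,m)}$ are a basis of transverse symmetric traceless tensors in normal form. The $\lambda^{(n,m)}$ are the running transport coefficients. Those of the scalar sector follow from (\ref{ham}).

\begin{lemma}\label{nf}
On the solutions of the fluid equations, every series equals a unique series in normal form, and a unique series in hatted normal form. If $\Sigma/w$ is of class $\mathcal A$ or $\mathcal L$, reduction to normal form preserves that class.
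\end{lemma}

\begin{proof}
Divide (\ref{fluid}) by $w$ and differentiate. Each generator of the first kind becomes a series whose terms either have higher order, or involve only lower generators of the first kind. Repeated substitution terminates at each order. The equations for $\theta/w$ and $a/w$ are of the same class as $\Sigma/w$, so the class is preserved. The hatted case is identical.

For uniqueness, note that any finite set of values of the remaining hatted generators occurs on an Euler solution. Indeed, take fields with those values and with the corresponding derivatives of $\hat\theta,\hat a$ equal to zero, and then freeze $b$ and $\det h$ in time. The unhatted generators parametrise the same set of Euler jets, so they too take all values. If a series in normal form vanishes on all formal solutions, its lowest term vanishes on all Euler solutions, and is therefore zero.
\end{proof}

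\begin{lemma}\label{change}
Describe the same relation either by the hatted normal form, or by the Landau-frame coefficients of $t(\Lambda)$, with any counterterms and any basis of tensors independent on Euler solutions. Then the new tensor coefficients at order $n$ are $M_n\lambda^{(n)}$ plus a differential polynomial in the $\lambda^{(k)}$ with $k<n$. Here $M_n$, $M_n^{-1}$ and the coefficients of the polynomial are meromorphic at $\rho=0$. In particular, meromorphy of all coefficients does not depend on the description.
\end{lemma}

\begin{proof}
The substitution (\ref{hat}) and Euler's equations have meromorphic coefficients. Two bases of the tensors on Euler solutions are therefore related by an invertible meromorphic matrix. Corrections to Euler's equations affect order $n$ only through $\lambda^{(k)}$ with $k<n$.

The Landau variables are obtained by perturbing the timelike eigenvector and eigenvalue of $T$, and then inverting the equilibrium energy density. This requires division only by $w$ and $\partial_\rho\chi_0$. The result differs from $(u,\rho)$ from second order onwards. Its terms of order $n$, like the scalar coefficients of order $n$, involve only $\lambda^{(k)}$ with $k<n$. The last assertion follows by induction on $n$.
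\end{proof}

\subsection{The RG flow}

Displace a screen along its normal with lapse $N(x)$. Einstein's equations give
\[
\delta_N\gamma_{\mu\nu}=2NK_{\mu\nu},\qquad
\delta_NK^\mu{}_\nu=N\left(d\,\delta^\mu_\nu-K^\mu{}_\nu\Tr K\right)+Q^\mu{}_\nu,\qquad
Q_{\mu\nu}=NR_{\mu\nu}-\nabla_\mu\nabla_\nu N ,
\]
and they preserve the constraints. Varying the eigenvector equation and the norm of $u$, and projecting, we obtain
\begin{gather}
\delta_Nu=-N(w+\chi)u+(w-\Sigma)^{-1}\Delta Qu,\qquad
\delta_Nw=-Nw\Tr K-\Big(u^\mu u^\nu+\frac{\Delta^{\mu\nu}}{q}\Big)Q_{\mu\nu},\label{uw}\\
\Delta(\delta_N\Sigma)\Delta+N(\Tr K)\Sigma-\langle Q\rangle=0 .\label{sig}
\end{gather}
Insert (\ref{const}) in the left side of (\ref{sig}), evaluate $\delta_N\Sigma$ by the chain rule, and call the normal form of the result $\mathcal C_N$.

We call $\Sigma$ a \emph{flow} if $\mathcal C_1=0$. At each order this is a linear first order system of ordinary differential equations for the $\lambda^{(n,m)}(\rho)$, sourced by lower orders. It is the RG flow of \cite{KM,BM} in our variables, and it has one integration constant for each $\mathcal T^{(n,m)}$. We call the flow \emph{covariant} if $\mathcal C_N=0$ for all $N$. This expresses the lifted Weyl symmetry of \cite{BKM}, which changes the Fefferman--Graham foliation.

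The geometric meaning is as follows. Along an Einstein evolution, let $\Xi$ be the actual $\Sigma$ minus the value of the series (\ref{const}). Then
\begin{equation}\label{xi}
\delta_N\Xi=-\mathcal C_N-N(\Tr K)\,\Xi+(\text{terms containing $\Xi$, of higher order in $\varepsilon$}).
\end{equation}
Hence $\mathcal C_N=0$ holds precisely when the displacement preserves the constitutive relation.

\begin{theorem}\label{main}
For a flow of Einstein's gravity in $d\geq3$ the following are equivalent.
\begin{enumerate}
\item[(a)] All bulk metrics built from its solutions have a regular future horizon, at all orders.
\item[(b)] The flow is covariant, $\eta>0$, and $\lambda^{(n,m)}=O(\rho^{n-1})$ as $\rho\to0$ for all $n,m$.
\item[(c)] $\eta>0$, and all $\lambda^{(n,m)}$ are meromorphic at $\rho=0$.
\end{enumerate}
Exactly one flow, $\Sigma_\reg$, has these properties. For it, each $w^{n-1}\lambda^{(n,m)}$ is analytic in $c$ at $c=0$. Imposing (b) or (c) through order $n+1$ fixes all coefficients through order $n$.
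\end{theorem}

By Lemma \ref{change}, criterion (c) can be applied directly to the Landau-frame coefficients used in \cite{BM}. Criterion (b) refers to the Brown--York coefficients (\ref{const}). Since the selected bulk metric is the regular one, the UV coefficients read from it are those of fluid/gravity duality. Equations (\ref{uw}) then fix the running of the collective variables at every order.

\section{The regular flow from gravity}\label{regular}

\subsection{The null gauge}

Let $\mathbf n$ be the outward normal of a screen. Through each of its points take the null geodesic with tangent $\mathbf n-u$ and affine parameter $z$, and keep $x^\mu$ constant along it. Decreasing $z$ is the future ingoing direction. The bulk metric is $-2u_\mu{\rm d}x^\mu{\rm d}z+G_{\mu\nu}{\rm d}x^\mu{\rm d}x^\nu$, and we write
\begin{gather}
G_{\mu\nu}=-(F+f)u_\mu u_\nu-2S^2W_{(\mu}u_{\nu)}+S^2\left[(1+2\phi)\Delta_{\mu\nu}+2\psi_{\mu\nu}\right],\\
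S=1+c\bar z,\qquad F=S^2+2S^{1-q}\,\frac{S^d-1}{dc},\qquad \bar z=wz .
\end{gather}
Here $W$ is transverse and $\psi$ is transverse and traceless. The functions $S$ and $F$ describe the black brane, and $f,W,\phi,\psi$ start at first order. On the screen $K_{\mu\nu}=\frac12G'_{\mu\nu}+\nabla_{(\mu}u_{\nu)}$, where a prime is $\partial_z$. So at $z=0$ the four corrections vanish, and
\begin{equation}\label{data}
f'=2(\chi-\chi_0),\qquad W'=-a,\qquad \phi'=\chi-\chi_0-\theta/q,\qquad \psi'=\Sigma-\sigma .
\end{equation}

The functions $S$ and $F$ are analytic on
\[
U=\{(\bar z,c):\ c>-1/d,\ \ 1+c\bar z>0\}.
\]
This domain includes $c=0$, where $S=1$ and $F=1+2\bar z$ describe Rindler space. Since $\partial_{\bar z}(S^{q-1}F)=(2+dc)S^q>0$, the function $F$ has a single simple zero $\bar z_h(c)$, analytic in $c$. There $S=(1+dc/2)^{-1/d}=1/B$.

As usual in fluid/gravity duality, we call the future horizon \emph{regular} if the coefficient of each power of $\varepsilon$ in the metric extends smoothly through this zero. The notion does not depend on the screen. Indeed, at order $\varepsilon^0$ the geodesics from any other slowly varying screen are the same radial null lines. Their corrections solve linear ordinary differential equations whose coefficients are smooth across the horizon. The same argument shows that smoothness in any ingoing coordinates implies smoothness in the null gauge.

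\subsection{Solving to all orders}

Put $E_{MN}=R_{MN}+d\,G_{MN}$ for the bulk metric. We first take $(\gamma,u,w)$ arbitrary and leave $\Sigma$ to be determined.

\emph{The first step} is to solve $E_{zM}=0$ and $\langle E_{\mu\nu}\rangle=0$. The corrections of order $n$ enter the equations of order $n$ only through $z$-derivatives. Linearising about the homogeneous black brane, we find
\begin{equation}\label{ode}
(S^2\phi')'=j_1,\qquad (S^{q+2}W')'=j_2,\qquad
(S^qf')'+qS^qF'\phi'=j_3,\qquad (S^qF\psi')'=j_4 .
\end{equation}
These come from $E_{zz}$, the transverse and longitudinal parts of $E_{z\mu}$, and $\langle E_{\mu\nu}\rangle$. The sources are polynomial in $S^{\pm1}$, $F$, the lower orders and their derivatives. No factor $1/F$ occurs, because inverting a metric in this gauge requires only the inverse of its transverse block.

By (\ref{ham}), $\chi$ at order $n$ involves only lower orders of $\Sigma$. The first three equations in (\ref{ode}) are thus non-singular initial value problems with the data (\ref{data}). The last has exactly one solution that is smooth at the horizon and vanishes at $z=0$, given by
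\begin{equation}\label{psi}
\psi'=\frac{1}{S^qF}\int_{z_h}^zj_4\,{\rm d}z .
\end{equation}
Its value at $z=0$ determines $\Sigma$ at order $n$. At first order the source is proportional to $\sigma$. Its coefficient follows from the massless wave equation obeyed by a linear tensor mode, which gives $j_4=-(S^q)'\sigma$. Hence
\begin{equation}\label{first}
\Sigma^{(1)}=B^{-q}\sigma,\qquad \tau^{(1)}=\hat\sigma .
\end{equation}

\emph{The second step} is to control the endpoint. We claim that each correction of order $n$ is a sum of local tensors of order $n$, with coefficients equal to $w^{-n}$ times analytic functions on $U$.

On such terms $\partial_z$ acts as $w\partial_{\bar z}$. An $x$-derivative acts on the coefficient through $\nabla\ln w$ times
\[
-n+\bar z\,\partial_{\bar z}-\frac{c(2+dc)}{1+dc}\,\partial_c ,
\]
which preserves analyticity on $U$. The cosmological term is $d=w^2(dc^2+2c)$, and the data (\ref{data}) have the claimed form by (\ref{ham}). So if the claim holds below order $n$, the sources are $w^{2-n}$ times analytic functions on $U$. Integration in $\bar z$ from $0$ or from $\bar z_h(c)$ preserves analyticity. So does the division in (\ref{psi}), because the numerator vanishes at the simple zero of $F$. This proves the claim.

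Consequently the coefficients of $\Sigma$ at order $n$ are $w^{1-n}$ times functions of $c$ analytic at $c=0$. The reduction in Lemma \ref{nf} preserves this property. We call the normal form $\Sigma_\reg$. It differs from the unreduced series by terms containing the fluid equations, so both give the same fluid solutions. At $c=0$ the construction is that of the Rindler fluid, which is therefore the limit of the rescaled coefficients $w^{n-1}\lambda^{(n,m)}$.

\emph{The third step} is to check the remaining Einstein equations when (\ref{fluid}) holds. Consider the lowest order in $\varepsilon$ at which $E_{MN}\neq0$. In the local rest frame, with $u=\partial_v$, the only possible components are $E_{vv}$, $E_{vi}$ and $E_{ij}=e\,S^2\delta_{ij}$. At this order the Bianchi identity is that of the homogeneous brane, and gives
\[
(S^qE_{vv})'=0,\qquad (S^qE_{vi})'=0,\qquad (S^2e)'=0 .
\]
At $z=0$ the constraints (\ref{fluid}) give $E_{vv}=E_{vi}=0$, and (\ref{ham}) gives $E_{vv}-qe/2=0$. Thus $E_{MN}=0$ at all orders.

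\emph{The fourth step} is uniqueness. Take any regular formal Einstein metric and any screen in it. Compare it with the metric constructed above from the same $(\gamma,u,w)$. At the lowest order where they differ, the difference solves (\ref{ode}) without sources. By (\ref{ham}) and (\ref{data}), only $\psi$ can differ, and it does so by the difference of the two $\Sigma$'s times
\[
\int_0^z\frac{{\rm d}z}{S^qF}.
\]
This integral diverges logarithmically at the horizon, so the difference must vanish. Hence $\Sigma=\Sigma_\reg[\gamma,u,w]$ on \emph{every} screen of a regular metric.

By (\ref{xi}) and Lemma \ref{nf}, $\Sigma_\reg$ is a covariant flow, and it is the only flow with property (a). The second step and (\ref{first}) show that it has properties (b) and (c).

\section{Regularity from the endpoint}\label{unique}

It remains to show that every other flow violates both (b) and (c).

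\subsection{A wrong integration constant produces a logarithm}

In the variables (\ref{hat}), the flow equations become
\begin{equation}\label{hatflow}
\begin{gathered}
\delta_N\rho=N+O(\partial^2),\qquad \delta_N\hat u=O(\partial^2),\qquad
\delta_N\hat\gamma_{\mu\nu}=2Nw\,\hat\gamma_{\mu\alpha}\tau^\alpha{}_\nu+O(\partial^2),\\
\delta_N\tau=\langle Q\rangle/w+O(\partial^2)\,\tau .
\end{gathered}
\end{equation}
Here we used $\delta_N\Delta_{\mu\nu}=2N(\chi\Delta_{\mu\nu}+\Sigma_{\mu\nu})+O(\partial^2)$ and the derivatives of $A$ and $B$ given after (\ref{hat}). At zeroth order, $\delta_N$ only shifts $\rho$, and it preserves the hatted normal form.

The first order equation is $\partial_\rho\tau^{(1)}=0$, so
\begin{equation}
\tau^{(1)}=\hat\eta\,\hat\sigma,\qquad \eta=\tfrac12\hat\eta\,B^{-q},
\end{equation}
with a constant $\hat\eta$. The entropy density is $s=2\pi B^{-q}$, so $\eta/s=\hat\eta/4\pi$. The regular flow has $\hat\eta=1$.

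Let $\Sigma\neq\Sigma_\reg$ be a flow, and let $n$ be the first order at which they differ. In hatted normal form write
\[
\tau-\tau_\reg=\Theta+\Theta_++\cdots,\qquad \Theta\neq0,
\]
where $\Theta$ has order $n$ and $\Theta_+$ has order $n+1$. We subtract the two versions of the last equation in (\ref{hatflow}). Two kinds of terms do not contribute before order $n+2$:
\begin{itemize}
\item The $O(\partial^2)$ remainders depend on $\tau$ only through $\Tr\Sigma^2$ and $(w-\Sigma)^{-1}\Delta Qu$. They change from order $n+1$, and they act on $\tau$, which has order at least one.
\item The fluid equations change from order $n+1$. This alters the reduction of a term of order $k$ from order $k+n$, and only terms with $k\geq2$ need to be reduced.
\end{itemize}

At order $n$ we find that $\Theta$ is invariant under $\rho\to\rho+N$. Taking $N=1$, its coefficients are independent of $\rho$. If the flow is covariant, $N$ is arbitrary, and $\Theta$ contains no derivatives of $\rho$ either.

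Let $\mathcal V_X$ be the variation $\delta\hat\gamma_{\mu\nu}=2\hat\gamma_{\mu\alpha}X^\alpha{}_\nu$ at fixed $\hat u^\mu$ and $\rho$, for a transverse traceless $X$. At order $n+1$, with $N=1$, we find on Euler solutions
\begin{equation}\label{next}
\partial_\rho\Theta_+=
\begin{cases}
-\mathcal V_{w\hat\sigma}\Theta-\mathcal V_{w\Theta}\hat\sigma, & n\geq2,\\
-(\hat\eta^2-1)\,\mathcal V_{w\hat\sigma}\hat\sigma, & n=1.
\end{cases}
\end{equation}
All explicit dependence on $\rho$ on the right is through the one factor of $w$. Terms in which a spacetime derivative hits this factor contain $\partial_\rho^kw$ with $k\geq1$, and integrate to meromorphic functions. The other terms contain $w=1/\rho+O(\rho)$. Therefore
\begin{equation}\label{log}
\Theta_+=-\Omega\ln\rho+\text{meromorphic},\qquad
\Omega=
\begin{cases}
\mathcal V_{\hat\sigma}\Theta+\mathcal V_\Theta\hat\sigma, & n\geq2,\\
(\hat\eta^2-1)\,\mathcal V_{\hat\sigma}\hat\sigma, & n=1.
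\end{cases}
\end{equation}

\subsection{The logarithm cannot vanish}

In the coordinates (\ref{comoving}), transverse tensors are $q\times q$ matrices. On an Euler solution $\hat\sigma=\frac12h^{-1}\partial_th$. Substituting $\delta h=2hX$ gives
\begin{equation}
\mathcal V_X\hat\sigma=\partial_tX+2[\hat\sigma,X].
\end{equation}
For $X=\hat\sigma$ we have $\delta h=\partial_th$, so $\mathcal V_{\hat\sigma}$ is time translation of $\hat\gamma$ with $\rho$ held fixed.

For $n=1$ this gives $\Omega=(\hat\eta^2-1)\partial_t\hat\sigma$, which is non-zero for every positive $\hat\eta\neq1$. The general case is the following.

\begin{lemma}\label{hol}
Let $\Theta$ be a transverse symmetric traceless local tensor built from $\hat\gamma$, $\hat u$ and derivatives of $\rho$, with constant coefficients. If $\mathcal V_{\hat\sigma}\Theta+\mathcal V_\Theta\hat\sigma$ vanishes on all Euler solutions, so does $\Theta$.
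\end{lemma}

\begin{proof}
Split the time derivative as $\partial_t\Theta=\partial_t^\gamma\Theta+\partial_t^\rho\Theta$, according to whether it acts on $\hat\gamma$ or on $\rho$. The hypothesis is
\[
2\,\partial_t^\gamma\Theta+\partial_t^\rho\Theta+2[\hat\sigma,\Theta]=0 .
\]
Let $\Theta(t)$ be the value of $\Theta$ at $x=0$, computed from the derivatives of $\hat\gamma$ at time $t$ and those of $\rho$ at time $t/2$. Since $\rho$ is arbitrary in an Euler solution, the hypothesis applies to these shifted data and gives
\[
\frac{{\rm d}\Theta}{{\rm d}t}+[\hat\sigma,\Theta]=0 .
\]
So $\Theta(t)$ is parallel along the curve $h(t,0)$ for the connection $\Gamma=\frac12h^{-1}{\rm d}h$ on the space of positive matrices of fixed determinant.

Take any Euler solution near $(t,x)=(0,0)$, with spatial coordinates chosen so that $\det h=1$. Keeping $b$ and $\det h$ fixed, continue $h$ smoothly in time in three stages. First, $h$ moves to the identity matrix and rests there. Next it runs through an arbitrary loop based at the identity. Finally it moves so that near some time $t_1$ it is the time translate of the original germ. Such interpolations exist because positive matrices form a convex cone and can be rescaled to unit determinant. Continue $\rho$ so that near $t_1/2$ it is the translate of its own germ.

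By locality $\Theta(t_1)=\Theta(0)$, whatever the loop. Let $\Theta_*$ be the value after the first stage. Parallel transport along the last stage is invertible and independent of the loop. Comparing with the constant loop, we see that $\Theta_*$ is invariant under the holonomy of every loop. Taking small loops, it commutes with the curvature
\[
{\rm d}\Gamma+\Gamma\wedge\Gamma=-\tfrac14\,h^{-1}{\rm d}h\wedge h^{-1}{\rm d}h .
\]
At $h=1$ the values of this curvature are commutators of symmetric traceless matrices, and these span $\mathfrak{so}(q)$. For $q\geq2$, a symmetric traceless matrix commuting with $\mathfrak{so}(q)$ is zero. Hence $\Theta_*=0$, and so $\Theta(0)=0$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}

Let $\Sigma\neq\Sigma_\reg$ be a flow with $\eta>0$. We have shown that $\Omega\neq0$. The coefficients through order $n$ are meromorphic, so by Lemma \ref{change} the logarithm (\ref{log}) appears in the $\lambda^{(n+1,m)}$. Thus (c) fails at order $n+1$.

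Suppose in addition that the flow is covariant, so that $\Omega$ contains no derivatives of $\rho$. Choose an Euler solution $(\hat\gamma,\hat u)$ with $\Omega\neq0$ at some point, take $\rho$ constant, and let $\rho\to0$. This is the Carrollian near-horizon limit \cite{DM}.

An orthonormal frame of $\gamma$ is $(\hat u/A,\hat e_i/B)$, where $\hat e_i$ is a transverse frame of $\hat\gamma$. Its commutator coefficients are $O(1/\rho)$, and each frame derivative costs at most another factor $1/\rho$. Therefore $\mathcal T^{(n+1,m)}=O(\rho^{-n-1})$.

If $\Sigma$ obeyed the bound in (b) at order $n+1$, as $\Sigma_\reg$ does, the term of that order in $(\Sigma-\Sigma_\reg)/w$ would be $O(\rho\cdot\rho^n\cdot\rho^{-n-1})=O(1)$. But by (\ref{log}) and Lemma \ref{change} it is $-\Omega\ln\rho$ plus a meromorphic function, which is unbounded. Thus (b) also fails at order $n+1$. \qed

\subsection{An example}

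As a check, take a linear tensor perturbation $h=1+2\psi(t)$ with constant $\rho$. Write $\tau=Z\psi$ with $Z=\sum_kZ_k(\rho)\partial_t^k$. Then $\langle R\rangle=\partial_t^2\psi/A^2$, and (\ref{hatflow}) reduces to a Riccati equation of the type in \cite{IL}:
\[
w^{-1}\partial_\rho Z=B^{2q}\partial_t^2-Z^2 .
\]
Its first three orders are
\[
Z_1=\hat\eta,\qquad \partial_\rho Z_2=w\,(B^{2q}-\hat\eta^2),\qquad \partial_\rho Z_3=-2w\,\hat\eta Z_2 .
\]
The absence of logarithms requires $\hat\eta=1$ and then $Z_2(0)=0$. Using $w\,{\rm d}\rho=\frac d2\,{\rm d}B/[B(B^d-1)]$, we get
\begin{equation}
Z_2=\frac d2\left[\frac{B^{d-2}-1}{d-2}+\int_1^B\frac{\beta^{d-2}-1}{\beta(\beta^d-1)}\,{\rm d}\beta\right].
\end{equation}
The usual counterterm $C_2=-1/(d-2)$ removes the term in $B^{d-2}$. In $d=4$ the remainder tends to $\ln2-1$ in the UV. Since $t$ is $2\pi T$ times the boundary time, this gives $\tau_\pi-\kappa/2\eta=(1-\ln2)/2\pi T$. It agrees with the known values $\tau_\pi=(2-\ln2)/2\pi T$ and $\kappa=\eta/\pi T$ \cite{BRSSS}.

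\section{What the endpoint does not determine}\label{notfixed}

\subsection{The Navier--Stokes limit}

On a flat screen with Minkowski time $t$, take
\begin{equation}\label{scale}
w=\frac{1+\xi^2p}{\xi},\qquad u^i=\xi v^i,\qquad t=\frac{\bar t}{\xi},
\end{equation}
where $p$ and $v$ are functions of $(\bar t,x)$. Then $\rho\simeq\xi$, so $\xi\to0$ realises the rescaling of scale and time in \cite{BM}. We take this limit term by term in the derivative expansion.

Suppose that $\Sigma/w$ is of class $\mathcal L$. On a flat screen every $\mathcal T^{(n,m)}$ contains a derivative of $u$ or $\ln w$, so it is $O(\xi)$. The term of order $n\geq2$ in $\Sigma$ and its derivatives are then $O(\xi^n)$ up to powers of $\ln\xi$, and hence $o(\xi)$. By (\ref{ham}) the derivatives of $\chi$ are $o(\xi^2)$. The leading terms of (\ref{fluid}) are therefore
\begin{equation}\label{NS}
\partial_iv^i=0,\qquad
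\partial_{\bar t}v_i+v^j\partial_jv_i+\partial_ip=\frac{\hat\eta}{2}\,\partial^2v_i .
\end{equation}
In particular, the flow selected by Theorem \ref{main} has the required endpoint. The converse fails.

\begin{theorem}\label{sharp}
For every $\hat\eta>0$ there is a covariant flow with $\eta/s=\hat\eta/4\pi$ and $\lambda^{(n,m)}=O(\rho^{n-1}|\ln\rho|^{p_n})$ for some integers $p_n$. It has the limit (\ref{NS}), and its horizon is singular if $\hat\eta\neq1$.
\end{theorem}

\begin{proof}
Starting from $\tau^{(1)}=\hat\eta\hat\sigma$, we construct $\tau$ of class $\mathcal L$ order by order. Suppose that $\mathcal C_N$ vanishes below order $n$ for all $N$. Write $N=\nu/w$, and admit $\nu$ and its derivatives among the local tensors. By (\ref{wdw}) and (\ref{uw}), $\delta_N$ then preserves class $\mathcal L$, and $\mathcal C_N/w$ is of class $\mathcal L$.

\emph{Unit lapse.} For $\bar\lambda=w^{n-1}\lambda^{(n)}$ the equation $\mathcal C_1=0$ at order $n$ has the form
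\[
w^{-1}\partial_\rho\bar\lambda+M(\rho)\bar\lambda=j(\rho),
\]
with the entries of $M$ in $\mathcal A$ and those of $j$ in $\mathcal L$. This has a regular singular point at $\rho=0$. The operator $k+M(0)+\partial/\partial\ln\rho$ is surjective on vector polynomials in $\ln\rho$, and is invertible without change of degree for all but finitely many $k$. The Frobenius method thus gives a formal solution in non-negative powers of $\rho$ and bounded powers of $\ln\rho$. Such a solution converges at a regular singular point \cite{CL}. So there is a solution in $\mathcal L$, and we adopt it.

\emph{General lapse.} The commutator of two normal displacements is a tangential diffeomorphism \cite{Teit}, so it annihilates $\Xi$ on data with $\Xi=0$. Apply (\ref{xi}) twice and use $\delta_Nw=-Nw\Tr K$ at zeroth order. At order $n$ this gives
\[
\delta_{N_1}(\mathcal C_{N_2}/w)=\delta_{N_2}(\mathcal C_{N_1}/w),
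\]
where the variations only shift $\rho$. Thus $\mathcal C_N/w$ is a closed one-form in $\rho$ and its derivatives, at fixed $\hat\gamma,\hat u$. Its ${\rm d}\rho$ component is $\mathcal C_1/w=0$. By the Poincar\'e lemma $\mathcal C_N/w=\delta_NY$, where $Y$ has constant coefficients and each of its terms contains a derivative of $\rho$. Replacing $\tau^{(n)}$ by $\tau^{(n)}-Y$ makes the flow covariant at order $n$.

It remains to see that $Y$ is of class $\mathcal L$. At a point $x_0$ choose $N=\rho-\rho(x_0)$. By (\ref{wdw}), the derivatives of $\nu=wN$ at $x_0$ are local tensors with coefficients in $\mathcal A$. The zeroth order part of $\delta_N$ is then the operator $\mathsf E$ that counts the degree in derivatives of $\rho$. Hence $\mathsf E$ preserves class $\mathcal L$, and $\mathsf EY$ belongs to that class. Since $Y$ has only finitely many degrees, all positive, it is a polynomial in $\mathsf E$ applied to $\mathsf EY$. So $Y$ is of class $\mathcal L$.

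The limit (\ref{NS}) was shown above, and the last assertion follows from Theorem \ref{main}.
\end{proof}

The exponent in (b) thus cannot be lowered by any positive amount for $n\geq2$.

This does not conflict with the derivation of $\eta/s$ in \cite{KM}, which demands that the coefficient of $\theta\sigma$ be $o(1/\rho)$. Indeed, $\partial_t\hat\sigma$ contains $A^2\sigma D\ln A$, and Euler's equation is $\theta=q\chi_0D\rho$. In the basis of \cite{KM}, the logarithm (\ref{log}) therefore gives a term proportional to $(\hat\eta^2-1)\rho^{-1}\ln\rho\;\theta\sigma$, which violates that demand. The demand is stronger than (\ref{NS}), because $\theta=O(\xi^3)$ on solutions.

\subsection{The counterterms}

\begin{theorem}\label{ct}
For every choice of $C_0,C_2,\dots$ in (\ref{tdef}), the regular flow has meromorphic Landau-frame coefficients and the endpoint (\ref{NS}). The second order coefficient of $\theta\sigma$ in the basis of \cite{KM} is independent of all the counterterms.
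\end{theorem}

\begin{proof}
Meromorphy follows from Theorem \ref{main} and Lemma \ref{change}. The counterterms are identically conserved, so $\nabla_\mu t^\mu{}_\nu=0$ is the system (\ref{fluid}) for every choice of them. On a flat screen all but $C_0$ vanish. The constant $C_0$ shifts the energy density and the pressure oppositely, as also noted in \cite{PT}. It changes neither $u$, $w$ nor any transport coefficient. Hence (\ref{NS}) holds unchanged.

Apart from $C_0$, only $C_2$ contributes at second order. Its scalar and vector parts redefine the Landau variables at second order, which affects the tensor terms only from third order. Its tensor part shifts the coefficient of $\langle R_{\mu\nu}\rangle$. This tensor is an element of the basis of \cite{KM} distinct from $\theta\sigma$.
\end{proof}

The uniqueness of counterterms conjectured in \cite{BKM,BM,Rev} is therefore false. In particular, the bound on the coefficient of $\theta\sigma$, from which \cite{BM} infers $C_0$ and $C_2$, constrains neither. The endpoint fixes the bulk solution, while the counterterms remain a choice of scheme restricted by UV finiteness.

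\section{Higher derivative corrections}\label{higher}

Add to Einstein's equations a formal series $\sum_{j\geq1}\alpha^jH^{(j)}_{MN}$. Each $H^{(j)}$ is an identically conserved, parity-even polynomial in the curvature and its covariant derivatives.

Normal derivatives of $K$ can be eliminated from these terms recursively in $\alpha$. The constraints and the flow equations then keep their form, up to $O(\alpha)$ polynomials in $K$, the curvature of $\gamma$, the lapse and their tangential derivatives. We retain the definitions (\ref{decomp}) and (\ref{eq}), and expand the $\lambda^{(n,m)}$ in $\alpha$.

Lemmas \ref{nf} and \ref{change} hold for meromorphic coefficients, with the recursion ordered first in $\alpha$ and then in $\varepsilon$. For the same reason, Lemma \ref{change} also covers quasi-local stress tensors that differ from (\ref{tdef}) by such $O(\alpha)$ polynomials.

\begin{theorem}\label{hd}
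In every such theory, order by order in $\alpha$ and $\varepsilon$, exactly one flow has a regular future horizon. It is the only flow that has $\eta>0$ at $\alpha=0$ and whose transport coefficients are all meromorphic at the endpoint.
\end{theorem}

\begin{proof}
Repeat Section \ref{regular} at order $\alpha^j\varepsilon^n$. The operator in (\ref{ode}) is unchanged. The new terms in the sources and in (\ref{ham}) involve only lower orders in $\alpha$. They are integer powers of $w$ times functions analytic on $U$, since no factor $1/F$ arises. The Bianchi argument applies because the $H^{(j)}$ are conserved, and the uniqueness argument uses only the homogeneous equations. We obtain a unique regular flow, with meromorphic coefficients.

Now let another flow with $\eta>0$ at $\alpha=0$ first differ from it at order $\alpha^j$, and within that order at $n$ derivatives. If $j=0$, Theorem \ref{main} shows that it is not meromorphic.

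If $j\geq1$, the explicit corrections act only on lower orders in $\alpha$, and cancel in the difference. The difference thus solves the linearisation of (\ref{hatflow}) about the regular Einstein flow. The first line of (\ref{next}) then holds for every $n\geq1$. By (\ref{log}) and Lemma \ref{hol}, there is a non-zero logarithm at order $\alpha^j\varepsilon^{n+1}$.
\end{proof}

\section{Outlook}\label{outlook}

Within the derivative expansion of pure gravity, the UV data can now be determined from the running transport coefficients alone. One integrates the first order flow, chooses the positive viscosity, and removes the logarithm at each order by fixing the constants of the preceding order.

Our results concern formal series. They say nothing about convergence, or about the non-hydrodynamic modes that a complete reconstruction must include. We have also not treated matter fields, parity-odd transport or finite higher derivative couplings, and we do not claim the bound (b) beyond Einstein's gravity. For charged fluids, the natural next step is an analogue of Lemma \ref{hol} for the transverse current.

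\end{document}
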